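\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Explicit counterexamples]{Explicit smooth counterexamples to the Hamiltonian Seifert conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, in a symplectic manifold of dimension at least six, a hypersurface with finitely many closed characteristics can be moved by a $C^0$-small isotopy to a smooth hypersurface with none. In particular, the Hamiltonian Seifert conjecture fails in $\R^{2n}$ for every $n\geq 3$. The plug is defined by one formula: in the cotangent bundle of $\R\times\T^{n-1}$ we rotate the momenta through at most a quarter turn. Its properties follow from one differentiation and one symmetry. The only result of symplectic geometry that we use is Darboux's theorem.
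\end{abstract}

\maketitle

\section{Introduction}

A compact regular energy level in $\R^{2n}$ carries a periodic orbit if it is of contact type \cite{vi}. Without such a hypothesis it need not. Smooth levels with no periodic orbits were found by V. L. Ginzburg \cite{gi1} and M. Herman \cite{her} for $n\geq4$, and by Ginzburg \cite{gi2} for $n=3$. The construction was simplified by E. Kerman \cite{ke}, and again by H. Geiges, N. R\"ottgen and K. Zehmisch \cite{grz2}.

Here we obtain such levels, for all $n\geq3$ at once, from the function
$$H=y\cos\psi+\langle\alpha,p\rangle\sin\psi,\qquad \psi=\varphi(t)\,\chi(y^2+|p|^2).$$
In this formula $(y,p)$ are the momenta conjugate to $(t,\theta)\in\R\times\T^{n-1}$, the unit vector $\alpha$ has irrational slope, $\varphi$ is an odd bump function of height $\pi/2$, and $\chi$ is a nonincreasing cutoff.

The rest of this section compares this with earlier work. Section~\ref{sec:plugs} deduces the counterexamples from the existence of a plug, and Section~\ref{sec:new} shows that $H$ defines one.

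\subsection{Earlier plugs and counterexamples}

Seifert \cite{se} asked whether a flow on $S^3$ without fixed points must have a closed orbit. Schweitzer \cite{sch} showed that the answer is no for $C^1$ flows, and K. Kuperberg \cite{ku} did so for smooth ones. Both use plugs, which go back to Wilson \cite{wi}. A plug changes a flow inside a small box so that a chosen orbit enters and never leaves. In Wilson's plug this orbit spirals towards a torus with an irrational flow, called the trap. The second half of the plug is the mirror image of the first, so an orbit which does get through emerges where it would have without the plug.

The Hamiltonian Seifert conjecture asks the same question for compact regular energy levels. The plug must now be realized by a hypersurface in a symplectic flow box. Ginzburg's trap is a horocycle flow, and he embeds it using Gromov's symplectic embedding results and a refinement of them. Kerman's trap is the geodesic flow of a flat two-torus. He builds a two-form around it, checks that the form has maximal rank, and embeds it near a Clifford torus by the neighborhood theorems for hypersurfaces and for Lagrangians. Herman lifts Wilson's plug to a cotangent bundle and modifies the lift away from the zero section (see the account in \cite[\S3.3]{gi3}). As Wilson's plug has dimension at least four, this gives smooth examples from dimension eight on.

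The simplest earlier proof known to us is that of \cite{grz2}, where the trap is an irrational flow on a Clifford torus. It takes as input the Reeb trap of \cite{grz1}, for which one must construct a contact Hamiltonian satisfying a differential inequality. The Reeb trap and its mirror image are then placed in the flow box by means of symplectizations and the neighborhood theorem for hypersurfaces.

We borrow several ideas from these works. The irrational torus and the mirror symmetry are Wilson's, and the scheme for inserting a symplectic plug is Ginzburg's. The cotangent lift is Herman's idea. Placing the trap at a Clifford torus follows \cite{ke} and \cite{grz1,grz2}. What we add is the observation that the lift of the core of Wilson's plug is a \emph{rotated momentum coordinate}, and that it can be cut off by \emph{letting the angle of rotation decrease with the length of the momentum}. The new hypersurface is then the image of the old one under an explicit isotopy. So there is no embedding to find and no rank condition to check, and the one inequality that is needed holds for every nonincreasing cutoff.

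We say nothing new about $\R^4$, where there is a $C^2$-smooth counterexample due to Ginzburg and G\"urel \cite{gg}.

\section{Plugs and aperiodic hypersurfaces}\label{sec:plugs}

All objects are $C^\infty$, and $n\geq3$. A two-form $\sigma$ on a manifold $W^{2n-1}$ is \emph{maximally nondegenerate} if $\ker\sigma$ is a line field. The integral curves of this line field are the \emph{characteristics} of $\sigma$, and a characteristic is \emph{closed} if it is a circle. The restriction of a symplectic form $\Omega$ to any hypersurface is maximally nondegenerate. On a regular level of a function $H$, its characteristics are the trajectories of the vector field $X_H$ given by $i_{X_H}\Omega=dH$.

Our model space is $T^*(\R\times\T^{n-1})$, where $\T=\R/2\pi\Z$, with coordinates $(t,\theta,y,p)$ and the exact symplectic form
$$\Omega_0=dt\wedge dy+\sum_j d\theta_j\wedge dp_j.$$
Hamilton's equations are $\dot t=H_y$, $\dot\theta=H_p$, $\dot y=-H_t$, $\dot p=-H_\theta$. For $\delta>0$ put
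$$B=\{|t|\leq\delta,\ y^2+|p|^2\leq\delta^2\},\qquad P_0=B\cap\{y=0\}.$$
The characteristics of $P_0$ are the segments parallel to the $t$-axis.

This model is present near every point $w$ of a hypersurface $W\subset(Q^{2n},\Omega)$. In Darboux's theorem, any function with nonzero differential can be taken as one of the coordinates \cite[\S43]{ar}. So there are coordinates $(t,y,a,b)$ centered at $w$ in which $W=\{y=0\}$ and $\Omega=dt\wedge dy+\sum da_j\wedge db_j$. Introduce polar coordinates by
\begin{equation}\label{eq:polar}
a_j=\sqrt{4\delta+2p_j}\,\sin\theta_j,\qquad b_j=\sqrt{4\delta+2p_j}\,\cos\theta_j-2\sqrt\delta .
\end{equation}
Then $da_j\wedge db_j=d\theta_j\wedge dp_j$. For small $\delta$ this identifies $(B,\Omega_0)$ with a subset of $Q$ of arbitrarily small diameter, in such a way that $W\cap B=P_0$ and $w=(0,0,0,0)$.

Now let $\sigma$ be any closed maximally nondegenerate form on $W^{2n-1}$. Near $w\in W$, straighten its kernel to $\partial_t$. Since $i_{\partial_t}\sigma=0$ and $d\sigma=0$, the form is locally the pullback of a symplectic form on $\{t=0\}$, and hence equals $\sum da_j\wedge db_j$ in suitable coordinates $(t,a,b)$. So in this case too, \eqref{eq:polar} gives an arbitrarily small copy of $(P_0,\Omega_0|_{P_0})$ in $(W,\sigma)$ with its origin at $w$.

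\begin{Definition}\label{def:plug}
Let $\Phi_s$, $s\in[0,1]$, be an isotopy of $B$ with $\Phi_0=\mathrm{id}$, which is the identity on a fixed neighborhood of $\partial B$. Put $H=y\circ\Phi_1^{-1}$. Thus $P=\Phi_1(P_0)$ is the regular level $\{H=0\}$, and $X_H=\partial_t$ near $\partial B$. We call the isotopy a \emph{plug} if the trajectories of $X_H$ in $P$ have the following properties.
\begin{description}
\item[(P.1)] None of them is periodic.
\item[(P.2)] A trajectory starting at $(-\delta,\theta,0,0)$ never reaches $\{t=\delta\}$.
\item[(P.3)] If a trajectory starting at $(-\delta,\theta,0,p)$ reaches $\{t=\delta\}$, then its endpoint is $(\delta,\theta,0,p)$.
\end{description}
\end{Definition}

We construct a plug for every $\delta>0$ in Section~\ref{sec:new}. First we derive the consequences.

\begin{Theorem}[\cite{gi1,gi2,ke}]\label{thm:forms}
Let $\sigma$ be a closed maximally nondegenerate two-form on $W^{2n-1}$, $n\geq3$, with finitely many closed characteristics. Then there is a path $\sigma_s$, $s\in[0,1]$, of closed maximally nondegenerate forms in the class $[\sigma]$ such that $\sigma_0=\sigma$ and $\sigma_1$ has no closed characteristics.
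\end{Theorem}

\begin{proof}
Pick a point $w_i$ on each closed characteristic, and take disjoint copies of $P_0$ in $W$ with their origins at the $w_i$. Define $\sigma_s$ to be $(\Phi_s^*\Omega_0)|_{P_0}$ on each copy and $\sigma$ elsewhere. This form is smooth. It is closed and maximally nondegenerate because $\Phi_s^*\Omega_0$ is symplectic. If $\Omega_0=d\lambda$, then the forms $(\Phi_s^*\lambda-\lambda)|_{P_0}$ extend by zero to a primitive of $\sigma_s-\sigma$. Note that $\Phi_1$ fixes a neighborhood of $\partial P_0$ and takes the characteristics of $\sigma_1$ in $P_0$ to the trajectories of $X_H$ in $P$.

Suppose that $\gamma$ is a closed characteristic of $\sigma_1$. By (P.1) it is not contained in any copy of $P_0$. Since $X_H=\partial_t$ near $\partial B$, it meets the copies in finitely many arcs (possibly none), each running from $\{t=-\delta\}$ to $\{t=\delta\}$. By (P.3), each arc agrees near both of its ends with a segment $[-\delta,\delta]\times\{(\theta,0,p)\}$, and $p\neq0$ by (P.2). Replace every arc by its segment. The result is a closed characteristic of $\sigma$ which contains none of the $w_i$, a contradiction.
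\end{proof}

\begin{Theorem}[\cite{gi1,gi2,ke}]\label{thm:hyp}
Let $W$ be a hypersurface in a symplectic manifold $(Q^{2n},\Omega)$, $n\geq3$, with finitely many closed characteristics. Then there is a smooth, compactly supported, arbitrarily $C^0$-small isotopy of $Q$ which takes $W$ to a hypersurface with no closed characteristics.
\end{Theorem}

\begin{proof}
Choose points $w_i$ as before, and take disjoint copies of $B$ in $Q$ with their origins at the $w_i$. Extend their plugs by the identity to an isotopy $\Phi_s$ of $Q$. It moves points only within these boxes, which are as small as we please. The form $(\Phi_1^*\Omega)|_W$ is the form $\sigma_1$ which the preceding proof assigns to $\sigma=\Omega|_W$. Hence $\Phi_1(W)$ has no closed characteristics.
\end{proof}

\begin{Corollary}
For every $n\geq3$ there is a smooth proper function on the standard symplectic $\R^{2n}$ with a regular level which is diffeomorphic to $S^{2n-1}$ and carries no periodic orbit.
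\end{Corollary}

\begin{proof}
Let $K=\sum c_j|z_j|^2$ on $\C^n$, with the $c_j$ positive and rationally independent. The periodic orbits on $W=\{K=1\}$ are the $n$ circles in the complex coordinate axes. Apply Theorem~\ref{thm:hyp} and take the level $1$ of $K\circ\Phi_1^{-1}$.
\end{proof}

Starting instead with a small ellipsoid in a Darboux chart, one gets such a sphere in every symplectic manifold of dimension at least six.

\section{A quarter-turn plug}\label{sec:new}

\subsection{The trap}

Let $\alpha=(\frac12,\frac{\sqrt3}{2},0,\dots,0)\in\R^{n-1}$. This is a unit vector, and the flow $\dot\theta=\alpha$ on $\T^{n-1}$ has no periodic orbits. This is the only place where $n\geq3$ is used. Choose an odd function $\varphi\colon\R\to[-\frac\pi2,\frac\pi2]$ with support in $(-\delta,\delta)$ and with $\varphi(-\frac\delta2)=\frac\pi2$. The core of Wilson's plug may be written as the vector field
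\begin{equation}\label{eq:wilson}
\cos\varphi(t)\,\partial_t+\sin\varphi(t)\sum_j\alpha_j\,\partial_{\theta_j}
\end{equation}
on $\R\times\T^{n-1}$. The torus $\{t=-\frac\delta2\}$ is invariant, so no trajectory crosses it. This torus is our trap.

Write $u=\langle\alpha,p\rangle$. The cotangent lift of \eqref{eq:wilson} has the Hamiltonian $y\cos\varphi+u\sin\varphi$, which is the coordinate $y$ after a rotation of the $(y,u)$-plane. To make this equal to $y$ near $\partial B$, we cut off the angle.

\subsection{The plug}

Choose a nonincreasing function $\chi\colon\R\to[0,1]$ with $\chi(0)=1$ and $\chi(\delta^2/2)=0$, and set
$$\psi=\varphi(t)\,\chi(y^2+|p|^2).$$
Define $\Phi_s\colon B\to B$ by
$$y+iu\longmapsto e^{is\psi}(y+iu),$$
leaving $t$, $\theta$ and the component of $p$ orthogonal to $\alpha$ unchanged.

\begin{Claim}
The family $\Phi_s$, $s\in[0,1]$, is a plug.
\end{Claim}

\begin{proof}
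The map $\Phi_s$ preserves $t$ and $y^2+|p|^2$, and therefore $\psi$. So it is a diffeomorphism with inverse $\Phi_{-s}$. Near $\partial B$ we have $\psi=0$ and $\Phi_s=\mathrm{id}$. The function $H=y\circ\Phi_1^{-1}$ is the real part of $e^{-i\psi}(y+iu)$. Let $v$ be the imaginary part, so that
$$H=y\cos\psi+u\sin\psi,\qquad v=u\cos\psi-y\sin\psi,$$
and
\begin{equation}\label{eq:dH}
dH=\cos\psi\,dy+\sin\psi\,du+v\,d\psi .
\end{equation}

\emph{Property (P.1).} On $P=\{H=0\}$ we have $y=H\cos\psi-v\sin\psi=-v\sin\psi$. Since $\psi_y=2y\varphi\chi'$, equation \eqref{eq:dH} shows that on $P$
$$\dot t=H_y=\cos\psi+2v^2\,(-\chi')\,\varphi\sin\psi\ \geq\ \cos\psi\ \geq\ 0 .$$
Here we used $\chi'\leq0$, $\varphi\sin\psi=\varphi\sin(\chi\varphi)\geq0$ and $|\psi|\leq\frac\pi2$. Along a periodic trajectory $t$ would thus be constant, and $\psi$ would be identically $\frac\pi2$ or identically $-\frac\pi2$. These are the extreme values of $\psi$, so $d\psi=0$ at each point of the trajectory. Then $dH=\pm du$ there by \eqref{eq:dH}, and $\dot\theta=\pm\alpha$ with a fixed sign. Such a trajectory is not periodic.

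\emph{Property (P.2).} On the zero section $\{y=0,\ p=0\}\subset P$ we have $v=0$ and $\psi=\varphi(t)$. By \eqref{eq:dH}, the field $X_H$ is tangent to the zero section and equals \eqref{eq:wilson} on it. A trajectory starting at $(-\delta,\theta,0,0)$ therefore stays in $\{t<-\frac\delta2\}$.

\emph{Property (P.3).} The involution $R(t,\theta,y,p)=(-t,\theta,-y,p)$ preserves $\Omega_0$. As $\varphi$ is odd, $\psi\circ R=-\psi$ and $H\circ R=-H$. Hence $R_*X_H=-X_H$. Let $c$ be a trajectory in $P$ from $(-\delta,\theta,0,p)$ to $\{t=\delta\}$, parametrized so that $c(0)\in\{t=0\}$. At $c(0)$ we have $\psi=0$, so $y=H=0$ and $R$ fixes $c(0)$. By uniqueness of solutions, $c(\tau)=R(c(-\tau))$. Thus, if $c$ starts at time $-T$, it ends at $c(T)=R(-\delta,\theta,0,p)=(\delta,\theta,0,p)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:forms} and~\ref{thm:hyp}.

\begin{Remark}
In \cite{gi1,ke}, a symplectic plug is a product manifold with an exact two-form $\omega$ and embeddings $j$ into $\R^{2n-1}$ and $J$ into a thin slab in $\R^{2n}$. Our plug provides these data as well. Let $\iota\colon B\to\R^{2n}$ be given by \eqref{eq:polar}. On $P_0=[-\delta,\delta]\times\T^{n-1}\times\{|p|\leq\delta\}$ take $\omega=(\Phi_1^*\Omega_0)|_{P_0}$, $j=\iota|_{P_0}$ and $J=\iota\circ\Phi_1|_{P_0}$. The image of $J$ lies in $\{|y|\leq\delta\}$, and $\iota\circ\Phi_s|_{P_0}$ is an isotopy from $j$ to $J$ relative to the boundary.
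\end{Remark}

\end{document}
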